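# A short proof of the non-polynomial universal approximation theorem on locally convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov and Xanthos proved that shallow networks on a locally convex space, with a continuous vector-valued activation, are dense if and only if the activation is not a polynomial. We give a short proof of their full theorem, including its Baire-space supplement. One calculus identity shows that a monomial of degree $m$, multiplied by any $m$-th finite difference of a scalar component of the activation, is a limit of networks. The Stone–Weierstrass theorem then gives density. The one-dimensional universal approximation theorem is not assumed and follows as a special case.

## 1. The theorem and previous work

Vector spaces are real, and locally convex spaces are nonzero and Hausdorff. We write $E^*$ for the continuous dual of $E$, and $\operatorname{Aff}(X,E)$ for the continuous affine maps $X\to E$. Spaces of continuous functions carry the topology of uniform convergence on compact sets. A map $\Phi:E\to F$ is a *polynomial* if
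$$\Phi(x)=M_0+M_1(x)+\dots+M_n(x,\dots,x),$$
where $M_0\in F$ and each $M_k:E^k\to F$ is symmetric and $k$-linear.

**Theorem** (Bilokopytov–Xanthos [BX, Theorem 2.6]). *Let $E,F$ be locally convex spaces and let $\Phi:E\to F$ be continuous. The following are equivalent.*

**(i)** *$\Phi$ is a polynomial.*

**(ii)** *There is $n$ such that $\nu\circ\Phi\circ h$ is a polynomial of degree at most $n$ for all $\nu\in F^*$ and $h\in\operatorname{Aff}(\mathbb R,E)$.*

**(iii)** *The space $\mathfrak N=\operatorname{span}\{\nu\circ\Phi\circ g:\ \nu\in F^*,\ g\in\operatorname{Aff}(E,E)\}$ is not dense in $C(E)$.*

*If $E$ is Baire, and $F^*$ is Baire in some vector topology finer than the weak-star topology, these conditions are also equivalent to:*

**(iv)** *$\nu\circ\Phi\circ h$ is a polynomial for all $\nu\in F^*$ and $h\in\operatorname{Aff}(\mathbb R,E)$.*

### Previous work

For scalar activations on $\mathbb R^d$, the density criterion is the theorem of Leshno, Lin, Pinkus and Schocken [LLPS]. Its one-dimensional case goes back to Schwartz [S]. The standard proof [P, §3] obtains monomials by differentiating a smooth activation with respect to the weight, and then treats continuous activations by mollification. Park and Wojtowytsch [PW] give an elementary account for analytic activations.

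Benth, Detering and Galimberti [BDG] introduced the infinite-dimensional architecture and proved density on Fréchet spaces under a sigmoid-type condition. Ismailov [I] treats scalar activations on general input spaces, taking one-dimensional density as an input.

The only proof of the full theorem that I know is the one in [BX]. It has five parts:

1. The one-dimensional theorem is proved using an annihilating measure, repeated differentiation under the integral, mollifiers and Fubini's theorem.
2. That theorem is lifted to $E$ using exponentials and Stone–Weierstrass.
3. If the functions $\nu\circ\Phi\circ h$ are polynomials of unbounded degree, a category argument in $C(\mathbb R)$ produces a non-polynomial in their closed span.
4. Non-density is proved by restricting to a line and applying Tietze's theorem in a compactification.
5. The implications (ii)⇒(i) and (iv)⇒(i) rest on three results quoted from Bochnak and Siciak [BS].

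### What is new

The new step is Lemma 1, which replaces parts 1–3 by one induction. It applies directly to a continuous activation on $E$, so it needs no measures, no smooth case, no lifting from dimension one and no case distinction. Part 4 is replaced by an explicit functional. Lemma 1 produces *mixed* differences, which reduces part 5 to two short classical arguments, both given in full.

Beyond elementary calculus and topology, the proof uses only two facts about a locally convex space $E$:

* **Separation.** $E^*$ separates the points of $E$.
* **Stone–Weierstrass.** The *monomials* $\ell_1\cdots\ell_m$, with $m\ge0$ and $\ell_i\in E^*$, span a unital algebra that separates points. Their span is therefore dense in $C(K)$ for every compact $K\subset E$, and hence in $C(E)$.

Sections 2 and 3 contain the whole proof. Section 4 gives a by-product, the exact density criterion for vector-valued networks.

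### Credit for ideas

Lemma 1 combines the idea of varying the weight, as in [LLPS, P], with averaging over a segment (a Steklov mean). Lemma 2 is the classical characterization of polynomials due to Fréchet [F] and Mazur–Orlicz [MO]. The Baire argument is the one familiar from separately polynomial functions; see [KL] for that subject. Affine-invariant subspaces were used to study Fréchet's equation in [AA].

## 2. Two lemmas

Put $\Delta_vf(x)=f(x+v)-f(x)$. These operators commute, and
$$\Delta_v^mf(x)=\sum_{k=0}^m(-1)^{m-k}\binom mk f(x+kv).\tag{1}$$
Taking a difference lowers the degree of a polynomial. Hence (1) vanishes whenever $t\mapsto f(x+tv)$ is a polynomial of degree less than $m$.

**Lemma 1.** *Let $X,E$ be topological vector spaces, $N$ a closed subspace of $C(X)$, and $f\in C(E)$. Suppose that $f\circ g\in N$ for all $g\in\operatorname{Aff}(X,E)$. Then*
$$\bigl(\Delta_{v_1}\cdots\Delta_{v_m}f\bigr)(b)\cdot\ell_1\cdots\ell_m\in N$$
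*for all $m\ge0$, all $b,v_1,\dots,v_m\in E$ and all $\ell_1,\dots,\ell_m\in X^*$.*

*Proof.* We show that for any $p\in C(X)$, $f\in C(E)$, $\ell\in X^*$ and $v\in E$,
$$p\cdot(f\circ g)\in N\ \text{ for all } g
\quad\Longrightarrow\quad
p\,\ell\cdot\bigl((\Delta_vf)\circ g\bigr)\in N\ \text{ for all } g,\tag{2}$$
where $g$ ranges over $\operatorname{Aff}(X,E)$. The lemma follows by applying (2) $m$ times, starting from $p=1$, and then taking $g\equiv b$.

For continuous $\varphi:\mathbb R\to\mathbb R$ and $a\in\mathbb R$ we have
$$\int_0^1[\varphi(s+a)-\varphi(s)]\,ds=a\int_0^1[\varphi(sa+1)-\varphi(sa)]\,ds.\tag{3}$$
Indeed, if $G'=\varphi$, both sides equal $G(a+1)-G(a)-G(1)+G(0)$.

Fix $g$ and $0<t\le1$. Take $\varphi(s)=f(g(x)+sv)$ and $a=t\ell(x)$ in (3), and multiply by $p(x)/t$:
$$
\begin{aligned}
&\frac1t\int_0^1p(x)\Bigl[f\bigl(g(x)+t\ell(x)v+sv\bigr)-f\bigl(g(x)+sv\bigr)\Bigr]ds\\
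&\qquad=p(x)\,\ell(x)\int_0^1(\Delta_vf)\bigl(g(x)+st\ell(x)v\bigr)\,ds.
\end{aligned}
$$
On the left, both arguments of $f$ are continuous affine functions of $x$. So for each $s$ the integrand belongs to $N$, and the left side belongs to $N$ as a limit of Riemann sums. As $t\to0$, the right side tends to $p\,\ell\cdot((\Delta_vf)\circ g)$, which therefore belongs to $N$.

Both limits are uniform on each compact $K\subset X$, because a continuous function on $[0,1]\times K$ is uniformly continuous in its first variable, uniformly over $K$. ∎

**Lemma 2** (Fréchet; Mazur–Orlicz). *Let $E,F$ be locally convex spaces and $\Phi:E\to F$ continuous. If there is $m$ such that $\Delta_{v_1}\cdots\Delta_{v_m}\Phi=0$ for all $v_1,\dots,v_m\in E$, then $\Phi$ is a polynomial.*

*Proof.* For $m\le1$, $\Phi$ is constant. Assume the lemma for some $m\ge1$, and suppose that all differences of $\Phi$ of order $m+1$ vanish. Then
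$$M(v_1,\dots,v_m)=\frac1{m!}\,\Delta_{v_1}\cdots\Delta_{v_m}\Phi(x)$$
does not depend on $x$. It is symmetric and continuous. It is additive in each variable, since $\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v$. Hence it is $m$-linear over $\mathbb Q$, and by continuity over $\mathbb R$.

Put $P(x)=M(x,\dots,x)$. By multilinearity, $\Delta_vP(x)$ equals $mM(v,x,\dots,x)$ plus terms of lower degree in $x$. Iterating gives
$$\Delta_{v_1}\cdots\Delta_{v_m}P=m!\,M(v_1,\dots,v_m).$$
Thus all differences of $\Phi-P$ of order $m$ vanish. By induction $\Phi-P$ is a polynomial, and so is $\Phi$. ∎

## 3. Proof of the theorem

We pass through the following condition.

**(D)** *There is $m$ such that $\Delta_v^m(\nu\circ\Phi)(x)=0$ for all $\nu\in F^*$ and all $v,x\in E$.*

**(i)⇒(ii)⇒(D).** For the first implication, expand each $M_k(x+tv,\dots,x+tv)$ in powers of $t$. For the second, take $m=n+1$.

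**(D)⇒(iii).** Choose $e\in E$ and $\ell\in E^*$ with $\ell(e)=1$. The functional $\Lambda(u)=\Delta_e^mu(0)$ on $C(E)$ is continuous by (1). It is nonzero, since $\Lambda(2^{\ell})=1$. It vanishes on $\mathfrak N$, because for $g(x)=Ax+b$ we have
$$\Lambda(\nu\circ\Phi\circ g)=\Delta_{Ae}^m(\nu\circ\Phi)(b)=0.$$

**(iii)⇒(i).** By Stone–Weierstrass, some monomial $\ell_1\cdots\ell_m$ lies outside $\overline{\mathfrak N}$. Lemma 1, with $X=E$, $N=\overline{\mathfrak N}$ and $f=\nu\circ\Phi$, then forces
$$\nu\bigl(\Delta_{v_1}\cdots\Delta_{v_m}\Phi(b)\bigr)=0$$
for all $\nu,b,v_1,\dots,v_m$. Since $F^*$ separates points, all differences of $\Phi$ of order $m$ vanish. By Lemma 2, $\Phi$ is a polynomial.

Thus (i), (ii), (iii) and (D) are equivalent. Clearly (ii) implies (iv).

**(iv)⇒(D), under the Baire hypotheses.** We use the following observation.

> Let $Z$ be a Baire topological vector space covered by sets $Z_1,Z_2,\dots$. Suppose each $Z_m$ is the common zero set of a family of continuous real functions that are polynomial on every affine line. Then $Z_m=Z$ for some $m$.

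Indeed, the sets are closed, so some $Z_m$ has an interior point $z$. On any line through $z$, each function defining $Z_m$ is a polynomial vanishing near $z$. It therefore vanishes on the whole line.

Put $D_m(\nu,v,x)=\Delta_v^m(\nu\circ\Phi)(x)$. By (1) and (iv), in each of its three variables separately, $D_m$ is continuous and polynomial on every affine line. Also by (iv), every triple $(\nu,v,x)$ is a zero of some $D_m$. Apply the observation successively to the sets
$$
\begin{aligned}
&\{\nu\in F^*: D_m(\nu,v,x)=0\} &&\text{for fixed } v,x,\\
&\{v\in E: D_m(\nu,v,x)=0\text{ for all }\nu\} &&\text{for fixed } x,\\
&\{x\in E: D_m(\nu,v,x)=0\text{ for all }\nu,v\}.
\end{aligned}
$$
The conclusion of each of the first two applications is the covering hypothesis for the next. The conclusion of the third is (D). ∎

**Remark on the conventions.** Three conventions left implicit in [BX] are needed for the statement to hold.

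* Polynomials may have a constant term, since constant maps satisfy (ii).
* $F$ is Hausdorff. If $F$ is indiscrete, every map is continuous and satisfies (ii). For $E$, our proof needs only $E^*\ne\{0\}$, since Stone–Weierstrass can be applied on the Hausdorff quotient.
* The Baire topology on $F^*$ is a vector topology. The discrete topology is always Baire, yet $\Phi(t)=(t,t^2,t^3,\dots)$, from $\mathbb R$ to $\mathbb R^{\mathbb N}$, satisfies (iv) but not (ii).

## 4. A by-product: vector-valued networks

In [BX, Theorem 3.10], density of vector-valued networks is proved for the activations $\Phi(y)=ry^++sy^-$, with $s\ne-r$, on a Banach lattice. Remark 3.11 there suggests that a wider class of activations should work, but that other methods are needed. The two lemmas identify the class exactly.

**Corollary.** *Let $X,E,F$ be locally convex spaces and $\Phi:E\to F$ continuous. Then $\operatorname{span}\{\Phi\circ g:g\in\operatorname{Aff}(X,E)\}$ is dense in $C(X,F)$ if and only if there is no nonzero $\nu\in F^*$ for which $\nu\circ\Phi$ is a polynomial.*

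*Proof.* Suppose $\nu\ne0$ and $\nu\circ\Phi$ is a polynomial of degree less than $m$. Fix $0\ne e\in X$. As in (D)⇒(iii), the functional $u\mapsto\Delta_e^m(\nu\circ u)(0)$ is continuous and nonzero, and it vanishes on the span.

For the converse we may assume that $F$ is complete. Its completion $\widehat F$ has the same dual, and density in $C(X,\widehat F)$ implies density in $C(X,F)$. Continuous $F$-valued functions on $[0,1]$ then have Riemann integrals, and (3) holds for $F$-valued $\varphi$, as one sees by applying functionals. So Lemma 1 holds, with the same proof, for $F$-valued $f$ and closed subspaces of $C(X,F)$.

Let $N$ be the closure of the span, and let $p=\ell_1\cdots\ell_m$ be a monomial on $X$. By Lemma 1, the closed subspace $\{y\in F:py\in N\}$ contains every vector $\Delta_{v_1}\cdots\Delta_{v_m}\Phi(b)$. If $\nu\in F^*$ annihilates this subspace, then $\nu\circ\Phi$ is a polynomial by Lemma 2, so $\nu=0$. By Hahn–Banach, $py\in N$ for every $y\in F$.

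It remains to recall why such products span a dense subspace. Let $H\in C(X,F)$, let $K\subset X$ be compact, and let $q$ be a continuous seminorm on $F$. Cover $H(K)$ by finitely many open $q$-balls of radius $\varepsilon$, with centres $y_i$. On $K$, put
$$w_i=\max\{0,\varepsilon-q(H-y_i)\},\qquad u_i=\frac{w_i}{\sum_jw_j}.$$
Then $q(H-\sum_i u_iy_i)\le\varepsilon$ on $K$. By Stone–Weierstrass, each $u_i$ is a uniform limit on $K$ of linear combinations of monomials. Hence $H\in N$. ∎

Taking $E=F=\mathbb R$ recovers [BX, Corollary 2.5]. Taking also $X=\mathbb R^d$ recovers the theorem of [LLPS] for continuous activations.
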